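\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[top=1.2in,bottom=1.3in,left=1in,right=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Faber-Krahn inequalities and Gaussian upper heat kernel bounds on graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Rose's characterization of large-scale relative Faber-Krahn inequalities on weighted graphs by Gaussian upper heat kernel bounds, volume doubling and local regularity. One linear recursion for weighted $\ell^2$-norms of the heat kernel replaces the mean value inequality and the De Giorgi iteration behind it. The Gaussian bound comes with a smaller vertex degree correction than before, and volume doubling with none. In the converse direction for unbounded degree, our Faber-Krahn constant depends on the degrees in a larger ball than in the original statement. An example shows that the statement is false without this change.
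\end{abstract}

\tableofcontents

\section{Introduction and main results}

The subject of this article is the relation between relative Faber-Krahn inequalities and upper bounds for the continuous-time heat kernel of a weighted graph. On complete non-compact manifolds, Grigor'yan proved that such inequalities hold if and only if the volume is doubling and the heat kernel has a Gaussian upper bound \cite{Gr94,Gr09}. The analogue for discrete-time random walks is due to Coulhon and Grigor'yan \cite{CG}.

In continuous time, the Gaussian has to be replaced by a function found by Davies and Pang \cite{Dav,Pang}. If the Laplacian is unbounded, distances are measured in an intrinsic metric, see \cite{Fol,BHY,KLW}. In this setting Keller and Rose characterized heat kernel bounds by Sobolev inequalities in large balls \cite{KR1,KR2}, and Rose obtained the counterpart of Grigor'yan's theorem \cite{Ro24}. Bounds for space-time averages of the heat semigroup were studied afterwards in \cite{Ro26}.

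The proof in \cite{Ro24} passes through energy estimates for truncated subsolutions, a De Giorgi iteration which stops at the jump size, a mean value inequality, and a maximum principle with several time-dependent weights. Here we prove the characterization without these tools. We follow the single function $p_t(x,\cdot)$ and combine two classical estimates: Nash's inequality \cite{Nash} inside a ball, and Davies' weighted semigroup bound outside of it.

The closest precedent for this division is the work of Mourrat and Otto \cite{MO}, extended in \cite{ACSY}. They obtain on-diagonal bounds in degenerate environments by coupling a Nash inequality in a box with a polynomially weighted norm. Estimates along a sequence of radii and times appear in Grigor'yan's two-point method \cite{Gr97,Fol}, where the on-diagonal bound is a hypothesis. Another route around mean value inequalities, on doubling spaces with functional inequalities in all balls, is given in \cite{BCS}. What we add is a recursion which needs the Faber-Krahn inequality in one ball only, allows arbitrary vertex degrees, and retains the function of Davies and Pang.

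\subsection{The set-up}

We work in the setting of \cite{Ro24}. Let $X$ be countable and $m\colon X\to(0,\infty)$ a measure. Let $b\colon X\times X\to[0,\infty)$ be symmetric with zero diagonal and locally finite, that is, each $b(x,\cdot)$ has finite support. Put $\deg_x=\sum_y b(x,y)$, $\Deg_x=\deg_x/m(x)$, $\nabla_{xy}f=f(x)-f(y)$, and
\[
\Delta f(x)=\frac1{m(x)}\sum_{y}b(x,y)\nabla_{xy}f,\qquad
\cE(f)=\frac12\sum_{x,y}b(x,y)(\nabla_{xy}f)^2 .
\]
We fix a path pseudo-metric $\rho$ on the graph which is \emph{intrinsic}, meaning
\[
\sum_y b(x,y)\rho(x,y)^2\le m(x),\qquad x\in X .
\]
The balls $B_x(r)=\{y\colon\rho(x,y)\le r\}$ are assumed to be finite, and the jump size $S=\sup\{\rho(x,y)\colon b(x,y)>0\}$ to be positive and finite. We need the path property only because it makes the graph connected. We abbreviate
\[
\rho_x=\rho(x,\cdot),\qquad v_x(r)=m(B_x(r)),
\]
and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $\ell^2(X,m)$.

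Under these assumptions $\Delta$ is essentially self-adjoint on the finitely supported functions \cite{HKMW}. Its closure acts by the same formula, and $\Lambda=\inf\spec\Delta\ge0$. The semigroup $P_t=\e^{-t\Delta}$ has a symmetric kernel $p_t\ge 0$ with respect to $m$, and $\sum_y m(y)p_t(x,y)\le1$, see \cite{KLW}. For finite $U\ne\emptyset$, let $\lambda(U)$ be the minimum of $\cE(f)/\|f\|^2$ over all $f\neq0$ supported in $U$. For $t>0$ and $\rho=\rho(x,y)$, set
\[
\eta_{xy}(t)=\frac1S\arsinh\frac{\rho S}{t},\qquad
\zeta(\rho,t)=\frac\rho S\arsinh\frac{\rho S}t-\frac{\sqrt{\rho^2S^2+t^2}-t}{S^2}.
\]
The symbol $c_n\geq 1$ denotes a constant which depends only on $n$ and may change from line to line.

\begin{definition}
For $x\in X$ and numbers $r,n>0$, $a\in(0,1]$, we say that $FK_x(r,a,n)$ holds if
\[
\lambda(U)\ge\frac a{r^2}\left(\frac{v_x(r)}{m(U)}\right)^{2/n}\qquad\text{for all }\emptyset\ne U\subset B_x(r).
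\]
Now let $R>0$, and let $a,n,\Psi,\Phi,\nu$ be positive functions of the indicated arguments, with $a\le1$. The following properties are required for all $x,y\in X$.
\begin{itemize}
\item[(FK)] $FK(R,a,n)$ means that $FK_x(r,a_x(r),n_x(r))$ holds for all $r\ge R$.
\item[(G)] $G(R,\Psi,n)$ means that, for all $r\ge R$ and $t=r^2$,
\[
p_t(x,y)\le\Psi_{xy}(r)\,\frac{\big(1\vee t\,\eta_{xy}(t)^2\big)^{(n_x(r)+n_y(r))/4}}{\sqrt{v_x(r)v_y(r)}}\,\e^{-\zeta(\rho(x,y),t)} .
\]
\item[(V)] $V(\Phi,n)$ means that $v_x(r)\le\Phi_x^r(s)\,(r/s)^{n_x(r)}\,v_x(s)$ for all $0<s\le r$.
\item[(L)] $L(R,\nu,n)$ means that $v_x(r)\le\nu_x(r)\,r^{n_x(r)}\,m(x)$ for all $r\ge R$.
\end{itemize}
Parameters which are given for $r\ge R$ are extended to $r<R$ by their value at $R$.
\end{definition}

\subsection{Global versions of the main results}

We begin with the normalizing measure, for which the equivalence holds up to constants.

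\begin{theorem}[normalizing measure]\label{thm:normal}
Let $m=\deg$, $\diam X=\infty$, and let $n>0$ and $R\ge S$ be constants. If $FK(R,a,n)$ holds with a constant $a$, then $G(R,C,n)$ and $V(C,n)$ hold with a constant $C=C_{a,n,R,S}$. Conversely, if $G(R,C,n)$ and $V(C,n)$ hold with a constant $C$, then $FK(R,a',n)$ holds with a constant $a'=a'_{C,n,R}>0$.
\end{theorem}

For other measures we use the correction functions of \cite{Ro24}. Let
\[
\theta(n,s)=\frac{n+2}n\left(\frac{288S}s\right)^{\frac1{n+2}},\qquad
\nu_x(r)=(1\vee\Deg_x)^{n_x(r)/2},
\]
\[
\Phi_x^r(s)=\begin{cases}
\nu_x(r)^{\theta(n_x(r),s)}&\colon s\ge R,\\[.5ex]
\nu_x(r)^{\theta(n_x(r),R)}\,R^{n_x(R)}\nu_x(R)&\colon s<R,
\end{cases}
\qquad
\Psi_{xy}(r)^2=\Phi_x^r(\sigma)\Phi_y^r(\sigma),
\]
where $\sigma=(r\wedge\eta_{xy}(r^2)^{-1})/\sqrt2$. For a function $C_x(r)\ge1$, we read $C\Psi$ as $\sqrt{C_x(r)C_y(r)}\,\Psi_{xy}(r)$. Finally, $D_o(r)$ denotes the maximum of $1\vee\Deg$ on $B_o(r)$.

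\begin{theorem}[counting measure and general measures]\label{thm:general}
Let $R\ge288S$.
\begin{enumerate}[(i)]
\item If $FK(R,a,n)$ holds for functions $a,n$, then $G(R,C\Psi,n)$, $L(R,C\nu,n)$ and $V(C\Phi,n)$ hold with
\[
C_x(r)=c_{n_x(r)}\,(1\vee S)^{n_x(r)}\,a_x(r)^{-n_x(r)/2}\,a_x(R)^{-n_x(R)/2}.
\]
In particular, $C$ is constant if $a$ and $n$ are, and it does not depend on $S$ for $S\le1$.
\item Let $\diam X=\infty$, and let $G(R,C\Psi,n)$, $L(R,C\nu,n)$ and $V(C\Phi,n)$ hold for functions $C\ge1$ and $n$. Let $o\in X$, $2R\le s<r$ and $A\geq 1$. Denote by $N$ and $\bar C$ the suprema of $n$ and $C$ over $B_o(Ar)\times[R,Ar]$, and put
\[
K=4^N\,\bar C\,D_o(Ar)^{N\theta(N,s/2)/2}.
\]
If $A\ge(\e K)^{\e K}$, then $FK_o(r,a',n')$ holds for every
\[
n'\ge\max_{x\in B_o(r)}n_x(r)\cdot\left(1\vee\frac{\ln(r^2D_o(r))}{2\ln(r/s)}\right),
\qquad\text{with}\qquad a'=A^{-2}(\e K^3)^{-2/n'}.
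\]
\end{enumerate}
\end{theorem}

\begin{remark}[comparison with \cite{Ro24}]
Theorem~\ref{thm:normal} is \cite[Theorem~1.3]{Ro24}, and Theorem~\ref{thm:general}(i) is part (i) of \cite[Theorems~1.5 and~1.6]{Ro24}. Our proof gives more: doubling holds without $\Phi$ (Lemma~\ref{lem:volume}), and the exponent $\theta(n,s)$ in the Gaussian bound improves to $5nS/(5nS+s)$ (Theorem~\ref{thm:gauss}).

Part (ii) of those theorems corresponds to $r\ge8\e^{1\vee8R}$ and $s=(\ln r)^{N+3}$. The condition $s<r$ then says that the number $\iota=1/(2\ln(r/s))$ used there is positive. The dimension in \cite{Ro24} contains $(\iota+\vartheta)\ln(A^2r^2D_o(Ar))$ with some $\vartheta>0$ where we have $\iota\ln(r^2D_o(r))$, so it is an admissible $n'$.

For the constants we compare with \cite[Theorem~7.9]{Ro24}, from which the global statements there are deduced. (The displays in the introduction of \cite{Ro24} differ from that theorem in some exponents, and we do not claim those variants.) In our notation it takes $\ln A=2^{19N}\e\,(4^{-N}K)^{11}$, which is at least $\e K^3$. Such an $A$ is admissible above and gives $a'\ge A^{-2}(\ln A)^{-2/n'}$, which is at least the constant stated there.

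There are two changes in the statement. First, we require $\diam X=\infty$, since $\lambda(X)=0$ on a finite graph. Second, $A$ is computed from the data on $B_o(Ar)$, whereas \cite{Ro24} uses the degrees on $B_o(r)$ only. As printed, part (ii) of \cite[Theorems~1.5 and~1.6]{Ro24} is false for this reason, see Section~\ref{sec:example}.
\end{remark}

\begin{remark}[polynomial growth of the degree]
Let $C,n$ be constant, $D_o(r)=O(r^k)$ and $s=(\ln r)^{n+3}$. For fixed $A$ we have $K\to4^nC$ as $r\to\infty$. Hence one constant $A$ is admissible for all large $r$, the numbers $a'$ stay away from zero, and one can choose $n'$ with $\limsup n'\le n(2+k)/2$. This is the asymptotic behavior described in \cite{Ro24}.
\end{remark}

\subsection{Strategy of the proofs}

We start with (FK) $\Rightarrow$ (L) \& (V) \& (G). Properties (L) and (V) come from two test functions in Section~\ref{sec:volume}. Section~\ref{sec:davies} proves Davies' estimate.

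The core of the argument is Section~\ref{sec:weighted}. We measure $p_t(x,\cdot)$ with a weight which equals one on a ball and grows exponentially outside. Then we wait for a short time and enlarge the ball. Outside the new ball the weight has dropped by a fixed factor. Inside, Nash's inequality applies. So the weighted norm contracts up to an additive term, and summing a series bounds it. Section~\ref{sec:gauss} turns this bound into (G) by the Cauchy-Schwarz inequality.

The converse is proved in Section~\ref{sec:converse} by evaluating the on-diagonal bound at one suitable time. The proofs of both main theorems are at the end of that section. They do not depend on the example in Section~\ref{sec:example}.

\section{Local regularity and doubling}\label{sec:volume}

The test function below is the classical one \cite{Car,Gr94}. The point is that it can be used for radii smaller than the jump size, because the intrinsic property is needed only at the inner endpoint of each edge.

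\begin{lemma}\label{lem:volume}
If $FK_x(r,a,n)$ holds, then
\begin{align}
v_x(r)&\le(r^2\Deg_x/a)^{n/2}\,m(x),\label{eq:L}\\
v_x(r)&\le(2^{n+2}/a)^{n/2}\,(r/s)^n\,v_x(s),\qquad 0<s\le r.\label{eq:V}
\end{align}
\end{lemma}

\begin{proof}
The first claim is the case $U=\{x\}$, since $\lambda(\{x\})=\Deg_x$. For the second, let $f=(s-\rho_x)_+$. Every edge along which $f$ varies has an endpoint in $B_x(s)$. Hence
\[
\cE(f)\le\sum_{y\in B_x(s)}\sum_zb(y,z)\rho(y,z)^2\le v_x(s),\qquad \|f\|^2\ge\frac{s^2}4\,v_x(s/2).
\]
Put $g(s)=v_x(s)/s^n$ and $\mu=\inf_{(0,r]}g\ge m(x)/r^n>0$. The Faber-Krahn inequality for $U=B_x(s)$ gives
\[
a\left(\frac{g(r)}{g(s)}\right)^{2/n}\le s^2\lambda(B_x(s))\le 2^{n+2}\frac{g(s)}{g(s/2)}\le2^{n+2}\frac{g(s)}\mu .
\]
Along a sequence with $g(s)\to\mu$ we obtain $g(r)\le(2^{n+2}/a)^{n/2}\mu$, which is \eqref{eq:V}.
\end{proof}

\section{Davies' estimate}\label{sec:davies}

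For $\eta\ge0$ let $h(\eta)=S^{-2}(\cosh(\eta S)-1)$. The power series of $\cosh$ shows
\begin{equation}\label{eq:h}
\tfrac12\eta^2\le h(\eta)\le\tfrac12\eta^2\e^{\eta S},\qquad \cosh(\eta d)-1\le d^2h(\eta)\quad\text{for }0\le d\le S .
\end{equation}
Summing the identity $(\nabla_{yz}(wf))^2=\nabla_{yz}f\,\nabla_{yz}(w^2f)+f(y)f(z)(\nabla_{yz}w)^2$ over all edges gives
\begin{equation}\label{eq:product}
\cE(wf)=\langle\Delta f,w^2f\rangle+\frac12\sum_{y,z}b(y,z)f(y)f(z)(\nabla_{yz}w)^2
\end{equation}
whenever $w$ or $f$ has finite support. The next lemma is well known \cite{Dav,BHY}.

\begin{lemma}\label{lem:davies}
Let $\psi\ge0$ be $\eta$-Lipschitz with respect to $\rho$. Then, for all $f\in\ell^2(X,m)$ and $t\ge0$,
\[
\|\e^\psi P_tf\|\le\e^{t(h(\eta)-\Lambda)}\|\e^\psi f\| .
\]
\end{lemma}

\begin{proof}
By truncation and monotone convergence we may assume that $\psi$ is bounded. Let $f$ have finite support, and put $w=\e^\psi$ and $g=wf$. By \eqref{eq:h} and the intrinsic property, the last term in \eqref{eq:product} is
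\[
\sum_{y,z}b(y,z)g(y)g(z)\big(\cosh(\nabla_{yz}\psi)-1\big)\le h(\eta)\sum_{y,z}b(y,z)\rho(y,z)^2\,\frac{g(y)^2+g(z)^2}2\le h(\eta)\|g\|^2 .
\]
Thus $\langle\Delta f,w^2f\rangle\ge(\Lambda-h(\eta))\|wf\|^2$. By closure this holds on the domain of $\Delta$. Therefore $\frac d{dt}\|wP_tf\|^2\le2(h(\eta)-\Lambda)\|wP_tf\|^2$ for every $f\in\ell^2(X,m)$ and $t>0$, and integration gives the claim.
\end{proof}

\section{A recursion for weighted norms of the heat kernel}\label{sec:weighted}

In this section we assume $FK_x(r,a,n)$ for one fixed ball and write $u_t=p_t(x,\cdot)$. Our aim is to bound
\[
H_x(\sigma)=\inf_{0\le t\le\sigma^2}\big\|\e^{\rho_x/\sigma}p_t(x,\cdot)\big\|^2,\qquad\sigma>0.
\]
This quantity is non-increasing in $\sigma$, and $t=0$ shows $H_x(\sigma)\le1/m(x)$. First we derive Nash's inequality by the level set argument of \cite{Gr94}.

\begin{lemma}\label{lem:nash}
If $g\ge0$ is supported in $B_x(r)$ and $\sum_ym(y)g(y)\le1$, then for every $\xi>0$
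\[
\|g\|^2\le\frac{\cE(g)}\xi+\frac2{v_x(r)}\left(\frac{r^2\xi}a\right)^{n/2}.
\]
\end{lemma}

\begin{proof}
Let $c=(r^2\xi/a)^{n/2}/v_x(r)$. The set $U=\{g>c\}$ has measure at most $1/c$, so it is empty or satisfies $\lambda(U)\ge\xi$. Hence $\xi\|(g-c)_+\|^2\le\cE((g-c)_+)\le\cE(g)$. Now sum the inequality $g^2\le(g-c)_+^2+2cg$.
\end{proof}

For $t,\ell\ge0$ and $\eta>0$ define
\[
M(t,\ell,\eta)=\big\|\e^{\eta(\rho_x-\ell)_+}u_t\big\|^2 .
\]
It is finite by Lemma~\ref{lem:davies}, non-decreasing in $\eta$, and at least $\|u_t\|^2$. Moreover, $M(0,\ell,\eta)=1/m(x)$.

\begin{lemma}[one step]\label{lem:step}
If $\ell+3/\eta\le r$, then
\[
M\Big(t+\frac1{h(\eta)},\,\ell+\frac2\eta,\,\eta\Big)\le\frac1\e\,M(t,\ell,\eta)+\frac2{v_x(r)}\left(\frac{16r^2h(\eta)}a\right)^{n/2}.
\]
\end{lemma}

\begin{proof}
Write $h=h(\eta)$, $M=M(t,\ell,\eta)$, $u=P_{1/h}u_t$ and $B=B_x(\ell+2/\eta)$. We split the left-hand side into the sums over $X\setminus B$ and over $B$.

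On $X\setminus B$ the new weight is $\e^{-2}$ times the old one. By Lemma~\ref{lem:davies}, the first sum is at most
\[
\e^{-4}\big\|\e^{\eta(\rho_x-\ell)_+}u\big\|^2\le\e^{-4}\e^2M=\e^{-2}M .
\]

On $B$ the new weight is one. The function $\phi=1\wedge(3-\eta(\rho_x-\ell))_+$ is $\eta$-Lipschitz, equals one on $B$, and is supported in $B_x(r)$. The spectral theorem gives $\|u\|\le\|u_t\|$ and $\|\Delta u\|\le h\|u_t\|$. So \eqref{eq:product}, the intrinsic property and \eqref{eq:h} yield
\[
\cE(\phi u)\le\|\Delta u\|\,\|u\|+\tfrac12\eta^2\|u\|^2\le2hM .
\]
By Lemma~\ref{lem:nash} with $\xi=16h$, the second sum is at most
\[
\|\phi u\|^2\le\frac M8+\frac2{v_x(r)}\left(\frac{16r^2h}a\right)^{n/2}.
\]
The claim follows from $\e^{-2}+1/8\le\e^{-1}$.
\end{proof}

It remains to choose the slopes $\eta$. They have to be steep in the early steps, so that all steps fit into the ball. Since $h$ grows exponentially, we also cap them.

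\begin{theorem}\label{thm:weighted}
Assume $FK_x(r,a,n)$. Then, for all $0<\sigma\le r$,
\[
H_x(\sigma)\le\frac{c_n\,a^{-n/2}}{v_x(r)}\left(\frac r\sigma\right)^n(1\vee S^2\Deg_x)^{n\beta/2},
\qquad\text{where}\quad\beta=\beta(n,\sigma)=\frac{5nS}{5nS+\sigma}.
\]
\end{theorem}

\begin{proof}
Let $J\ge0$ be an integer, to be chosen below. Put $\eta_0=1/\sigma$ and
\[
\eta_j=\frac9\sigma\,(j^2\wedge J),\qquad 1\le j\le J .
\]
Then $\eta_0\le\dots\le\eta_J$, and
\[
\sum_{j=1}^J\frac3{\eta_j}\le\frac\sigma3\sum_{j=1}^J\Big(\frac1{j^2}+\frac1J\Big)\le\sigma,\qquad
\sum_{j=1}^J\frac1{h(\eta_j)}\le2\Big(\sum_{j=1}^J\frac1{\eta_j}\Big)^2\le\sigma^2 .
\]
Starting from $t=\ell=0$, we can therefore apply Lemma~\ref{lem:step} with the slopes $\eta_J,\eta_{J-1},\dots,\eta_1$ in this order. After each step we lower the slope, which does not increase $M$. We end at some $t_0\le\sigma^2$ and $\ell_0\le\sigma$. As $\rho_x\le\sigma+(\rho_x-\ell_0)_+$, we get
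\[
\e^{-2}H_x(\sigma)\le M(t_0,\ell_0,\eta_0)\le\frac{\e^{-J}}{m(x)}+\frac2{v_x(r)}\sum_{j=1}^J\e^{1-j}\left(\frac{16r^2h(\eta_j)}a\right)^{n/2}.
\]
By \eqref{eq:h} we have $16\sigma^2h(\eta_j)\le648\,j^4\e^{9JS/\sigma}$, and $\sum_{j\ge1}\e^{-j}j^{2n}$ converges. We bound $1/m(x)$ by \eqref{eq:L}. With $\gamma=5nS/\sigma$ and $Q=(1\vee\sigma^2\Deg_x)^{n/2}$, this gives
\[
H_x(\sigma)\le\frac{c_n\,a^{-n/2}}{v_x(r)}\left(\frac r\sigma\right)^n\big(\e^{-J}Q+\e^{\gamma J}\big).
\]
Choose $J=\lfloor(\ln Q)/(1+\gamma)\rfloor$. Since $\beta=\gamma/(1+\gamma)$, the last factor is at most $(\e+1)Q^\beta$. Finally,
\[
Q^\beta\le(1\vee\sigma/S)^{n\beta}\,(1\vee S^2\Deg_x)^{n\beta/2},\qquad
(1\vee\sigma/S)^{n\beta}\le\e^{n\gamma\sigma/S}=\e^{5n^2}.\qedhere
\]
\end{proof}

\section{From Faber-Krahn to heat kernel bounds}\label{sec:gauss}

The following lemma is the usual splitting of the heat kernel at half time. With the present weights it is essentially \cite[Theorem~6.1]{Ro24}.

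\begin{lemma}\label{lem:split}
Let $x,y\in X$, $t>0$ and $\eta=\eta_{xy}(t)$. If $\sigma>0$ satisfies $2\sigma^2\le t$ and $\sigma\eta\le1$, then
\[
p_t(x,y)\le\sqrt{H_x(\sigma)H_y(\sigma)}\;\e^{-\Lambda(t-2\sigma^2)-\zeta(\rho(x,y),t)} .
\]
\end{lemma}

\begin{proof}
The semigroup property, $\rho(x,y)\le\rho_x+\rho_y$ and the Cauchy-Schwarz inequality give
\[
p_t(x,y)\le\e^{-\eta\rho(x,y)}\big\|\e^{\eta\rho_x}p_{t/2}(x,\cdot)\big\|\,\big\|\e^{\eta\rho_y}p_{t/2}(y,\cdot)\big\| .
\]
Apply Lemma~\ref{lem:davies} from an arbitrary time in $[0,\sigma^2]$ to the time $t/2$. Since $\eta\le1/\sigma$, we obtain
\[
\big\|\e^{\eta\rho_x}p_{t/2}(x,\cdot)\big\|\le\e^{th(\eta)/2-\Lambda(t/2-\sigma^2)}\sqrt{H_x(\sigma)},
\]
and likewise for $y$. By the choice of $\eta$ we have $\eta\rho(x,y)-th(\eta)=\zeta(\rho(x,y),t)$.
\end{proof}

This yields the localized Gaussian bound, cf.~\cite[Theorem~6.3]{Ro24}.

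\begin{theorem}\label{thm:gauss}
Assume $FK_z(r,a_z,n_z)$ for $z\in\{x,y\}$. Let $t\ge r^2$, $\eta=\eta_{xy}(t)$ and $\sigma=(r\wedge\eta^{-1})/\sqrt2$. Then
\[
p_t(x,y)\le\Gamma_x\Gamma_y\,\frac{(1\vee r^2\eta^2)^{(n_x+n_y)/4}}{\sqrt{v_x(r)v_y(r)}}\;\e^{-\Lambda(t-r^2)-\zeta(\rho(x,y),t)},
\]
where $\Gamma_z^2=c_{n_z}a_z^{-n_z/2}(1\vee S^2\Deg_z)^{n_z\beta(n_z,\sigma)/2}$.
\end{theorem}

\begin{proof}
Insert Theorem~\ref{thm:weighted} into Lemma~\ref{lem:split}, and use $2\sigma^2\le r^2$ and $(r/\sigma)^2=2(1\vee r^2\eta^2)$.
\end{proof}

\section{From heat kernel bounds back to Faber-Krahn}\label{sec:converse}

The plan of this section is Grigor'yan's \cite{Gr09}. Raising the dimension in order to avoid small times is an idea from \cite{KR2,Ro24}. We collect all correction terms in a single number $K$.

\begin{lemma}\label{lem:trace}
For finite $U\neq\emptyset$ and $t>0$ we have $\e^{-t\lambda(U)}\le\sum_{x\in U}m(x)p_t(x,x)$.
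\end{lemma}

\begin{proof}
Let $f$ be supported in $U$ with $\|f\|=1$ and $\cE(f)=\lambda(U)$. Jensen's inequality for the spectral measure of $f$ gives $\e^{-t\lambda(U)}\le\|P_{t/2}f\|^2$. Since $\|p_{t/2}(x,\cdot)\|^2=p_t(x,x)$, we have
\[
\|P_{t/2}f\|\le\sum_{x\in U}m(x)|f(x)|\sqrt{p_t(x,x)},
\]
and the Cauchy-Schwarz inequality concludes.
\end{proof}

\begin{proposition}\label{prop:converse}
Let $\diam X=\infty$, $o\in X$, $r\ge S$, $0<s\le r$, $n'>0$, $K\ge1$ and $A\ge(\e K)^{\e K}$. Assume that, for all $x\in B_o(r)$ and $z\in B_o(Ar)$,
\begin{enumerate}[(a)]
\item $p_{\sigma^2}(x,x)\le K/v_x(\sigma)$ for $s\le\sigma\le Ar$,
\item $v_z(4\sigma)\le Kv_z(\sigma)$ for $r\le\sigma\le Ar/4$,
\item $v_x(r)\le K(r/\sigma)^{n'}v_x(\sigma)$ for $s\le\sigma\le r$,
\item $v_x(r)\le K(r/s)^{n'}m(x)$.
\end{enumerate}
Then $FK_o(r,a',n')$ holds with $a'=A^{-2}(\e K^3)^{-2/n'}$.
\end{proposition}

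\begin{proof}
Let $\emptyset\ne U\subset B_o(r)$ and $q=v_o(r)/(\e K^3m(U))$. We have to show $\lambda(U)\ge q^{2/n'}(Ar)^{-2}$. By Lemma~\ref{lem:trace}, we have $\lambda(U)\ge\sigma^{-2}$ as soon as
\begin{equation}\label{eq:goal}
p_{\sigma^2}(x,x)\le\frac1{\e\,m(U)}\qquad\text{for all }x\in U .
\end{equation}

First let $q\ge1$. We verify \eqref{eq:goal} for $\sigma=rq^{-1/n'}$. For $x\in U$, (b) gives $v_o(r)\le v_x(4r)\le Kv_x(r)$. Together with (d) and $m(U)\ge m(x)$ this shows $q\le(r/s)^{n'}$, so $s\le\sigma\le r$. Now (a) and (c) yield
\[
p_{\sigma^2}(x,x)\le\frac{K^2q}{v_x(r)}\le\frac{K^3q}{v_o(r)}=\frac1{\e\,m(U)} .
\]

Next let $q<1$. It suffices to verify \eqref{eq:goal} at the radius $Ar$, for which we use reverse doubling. Let $r\le\tau\le Ar/4$. On a path from $o$ which leaves $B_o(2\tau)$, the first vertex $z$ outside this ball satisfies $2\tau<\rho(o,z)\le3\tau$. The balls $B_o(\tau)$ and $B_z(\tau)$ are disjoint, and their union lies in both $B_o(4\tau)$ and $B_z(4\tau)$. By (b),
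\[
v_o(\tau)+v_z(\tau)\le K\big(v_o(\tau)\wedge v_z(\tau)\big).
\]
Hence $K\ge2$ and $v_o(4\tau)\ge(1+1/K)v_o(\tau)\ge2^{1/K}v_o(\tau)$. Let $k=\lceil K\log_2(\e K)\rceil$. Then $4^k+1\le5(\e K)^{2K}\le A$, because $K\ge2$. For $x\in U$ we conclude
\[
v_x(Ar)\ge v_o(4^kr)\ge2^{k/K}v_o(r)\ge\e K\,m(U),
\]
and (a) gives \eqref{eq:goal} for $\sigma=Ar$.
\end{proof}

We can now prove the theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Here $\Deg=1$. Assume $FK(R,a,n)$. Then $G(R,C,n)$ is Theorem~\ref{thm:gauss} with $r=\sqrt t$. Property (V) is \eqref{eq:V} if $r\ge R$. If $r<R$, then $v_x(r)/v_x(s)\le v_x(R)/m(x)\le(R^2/a)^{n/2}$ by \eqref{eq:L}.

For the converse, note that (V) forces $C\ge1$. Lemma~\ref{lem:trace} for $U=\{x\}$ and (G) give $\e^{-R^2}\le Cm(x)/v_x(R)$. With (V) we obtain $v_x(r)\le C^2\e^{R^2}(r/R)^nm(x)$ for $r\ge R$. So Proposition~\ref{prop:converse} applies to all $o\in X$ and $r\ge R$, with $s=R$, $n'=n$, $K=4^nC^2\e^{R^2}$ and $A=(\e K)^{\e K}$.
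\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(i) Fix $x\in X$ and $r\ge R$, and write $n,C,\nu,\Phi$ for $n_x(r),C_x(r),\nu_x(r),\Phi_x^r$. We show, for $0<s\le r$,
\begin{equation}\label{eq:three}
\frac{v_x(r)}{m(x)}\le C\nu r^n,\qquad
\frac{v_x(r)}{v_x(s)}\le C\Phi(s)\Big(\frac rs\Big)^n,\qquad
H_x(s)\le\frac{C\Phi(s)}{v_x(r)}\Big(\frac rs\Big)^n .
\end{equation}
These inequalities suffice. The first is (L), and at radius $R$ it also gives (V) for radii below $R$. The second is (V) for the other radii. The third gives (G) by Lemma~\ref{lem:split} with $t=r^2$ and $\sigma=(r\wedge\eta^{-1})/\sqrt2$, after multiplying $C$ by $2^{n/2}$.

The first inequality follows from \eqref{eq:L}. Let $s\ge R$. Then $\Phi(s)\ge1$, so the second follows from \eqref{eq:V}. With $y=s/(288S)$, Bernoulli's inequality gives
\[
y^{1/(n+2)}\le1+\frac y{n+2}\le1+\frac s{5nS},\qquad\text{hence}\qquad\beta(n,s)\le\theta(n,s).
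\]
So the third follows from Theorem~\ref{thm:weighted}. Now let $s<R$. By \eqref{eq:L} at radius $R$,
\[
\frac{v_x(R)}{m(x)}\le a_x(R)^{-n_x(R)/2}\,\Phi(s).
\]
Multiplying this by the bound \eqref{eq:V} for $v_x(r)/v_x(R)$ yields $v_x(r)/m(x)\le C\Phi(s)(r/s)^n$. This implies the second and the third inequality, since $v_x(s)\ge m(x)$ and $H_x(s)\le1/m(x)$.

(ii) For $\sigma\ge288S$, the expression $n\theta(n,\sigma)=(n+2)(288S/\sigma)^{1/(n+2)}$ increases in $n$ and decreases in $\sigma$. Moreover, $\Psi_{xx}(\sigma)=\Phi_x^\sigma(\sigma/\sqrt2)$ and $s/2\ge R$. Hence $C\Phi$ and the diagonal values of $C\Psi$ are at most $4^{-N}K$ for all centers in $B_o(Ar)$ and all radii in $[s,Ar]$. Thus (G) gives (a) in Proposition~\ref{prop:converse}, and (V) gives (b) and (c). For $x\in B_o(r)$, property (L) and the choice of $n'$ give
\[
\frac{v_x(r)}{m(x)}\le K\big(1\vee r^2D_o(r)\big)^{n_x(r)/2}\le K(r/s)^{n'},
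\]
which is (d).
\end{proof}

\section{Why the degrees in the larger ball are needed}\label{sec:example}

In \cite[Theorem~1.5(ii)]{Ro24} the Faber-Krahn constant $a'(r)$ stays bounded away from zero as $r\to\infty$, provided $C$, $n$ and $S$ are fixed and the degree on $B_o(r)$ is bounded. The next proposition contradicts this, since the choice $U=B_o(k-1)$ forces $a'(k-1)\le1/k$, whatever the dimension is.

\begin{proposition}
There is a constant $C$ with the following property. For every $R\ge96$ and every sufficiently large even $k$, there is a graph with $m=1$, $S=1/3$ and $\diam X=\infty$ which satisfies $G(R,C\Psi,3)$, $L(R,C\nu,3)$ and $V(C\Phi,3)$, and which has a vertex $o$ with
\[
\deg\le6\ \text{ on }B_o(k-1),\qquad\lambda(B_o(k-1))\le k^{-3}.
\]
\end{proposition}

\begin{proof}
Take two copies $W_1,W_2$ of the grid $\{1,\dots,k\}^3$. Join a corner of $W_1$ to a corner of $W_2$ by one edge, and attach a half-line to the opposite corner of $W_2$. Fix a perfect matching of $X\setminus W_1$. Its edges get weight $w\ge1$, chosen below, and length $1/(3\sqrt w)$. All other edges get weight $1$ and length $1/3$. The resulting path metric is intrinsic, and the combinatorial distance lies between $3\rho$ and $6\rho+1$. If $o$ is the corner of $W_1$ opposite to the joining edge, then $B_o(k-1)=W_1$. The indicator function of $W_1$ shows $\lambda(W_1)\le k^{-3}$.

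It remains to verify \eqref{eq:three} with $n=3$ for all $x$ and $r\ge R$. We write $\lesssim$ for inequalities up to absolute constants and put $r_0=k/100$. Here $\Phi(s)\ge\nu^{\beta(3,s)}$ for all $s>0$. So by Lemma~\ref{lem:volume} and Theorem~\ref{thm:weighted}, \eqref{eq:three} holds whenever $FK_x(r,a,3)$ holds with an absolute constant $a$. There are four cases.

\emph{Case $r\ge k^3$.} Then $v_x(r)\lesssim r$. Let $f$ be supported in a finite set $U$. Each vertex of $U$ is joined to $X\setminus U$ by at most $|U|$ edges of weight at least one, so $\max f^2\le|U|\,\cE(f)$. Hence $\lambda(U)\ge|U|^{-2}$, which gives $FK_x(r,a,3)$.

\emph{Case $x\in W_1$ and $r\le r_0$.} Then $v_x(r)\lesssim r^3$. The ball $B_x(r)$ misses the half-line, and in each cube it misses one of any two opposite faces. So the restriction to $W_i$ of a function supported in $U\subset B_x(r)$ extends by reflection to a finitely supported function on $\mathbb Z^3$. The standard Faber-Krahn inequality of $\mathbb Z^3$, namely $\lambda(U)\gtrsim|U|^{-2/3}$ (see \cite{Bar}), therefore holds for these $U$. This gives $FK_x(r,a,3)$.

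\emph{Case $x\in W_1$ and $r_0\le r\le k^3$.} Then $v_x(r)\lesssim k^3\lesssim v_x(r_0)$. Since $\deg_x\le6$, the previous case gives \eqref{eq:three} at radius $r_0$ with $\nu$ and $\Phi$ replaced by one. Apply it with $s\wedge r_0$, and use the monotonicity of $v_x$ and $H_x$.

\emph{Case $x\notin W_1$ and $r\le k^3$.} Then $v_x(r)\lesssim k^3$, $v_x(s)\ge1$ and $H_x(s)\le1$. Moreover, $\nu\ge w^{3/2}$ and $\Phi(s)\ge w^{3\theta(3,k^3)/2}$ for $s\le r$. Choose $w$ so large that both bounds exceed $k^3$.
\end{proof}

\end{document}
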